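\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{conv}[thm]{Conventions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fdiv}{\mathrm{Fdiv}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\pet}{\textup{pro\'et}}
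\newcommand{\cts}{\mathrm{cts}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\hX}{{\hat X}}
\newcommand{\hY}{{\hat Y}}
\newcommand{\hZ}{{\hat Z}}
\newcommand{\hT}{{\hat T}}
\newcommand{\arr}{\longrightarrow}

\begin{document}

\title[Invariant lattices and meromorphic descent]{Invariant lattices,
meromorphic descent and the pro-\'etale specialization map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lara, Yu and Zhang proved that meromorphic descent data are effective along any
torsor under a discrete group over a Noetherian formal scheme. They deduced a
specialization map from the $F$-divided fundamental group of the generic fiber
of a proper scheme to the algebraic hull of the pro-\'etale fundamental group of
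its special fiber. We give a short proof, in which an invariant lattice is
written down by a single formula. It uses no Noetherian induction, no rigid
geometry, and no descent theorem beyond \'etale descent on schemes. In
particular it does not use Gabber's theorem on descent up to isogeny.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a complete discrete valuation ring with uniformizer $t$ and fraction
field $K$, and let $X$ be a proper $R$-scheme whose fibers $X_0$ and $X_K$ are
connected. Finite \'etale covers of $X_0$ lift to $X$, and this gives
Grothendieck's homomorphism
$\spe_\et\colon\pi_1^\et(X_K)\to\pi_1^\et(X_0)$. The pro-\'etale fundamental
group $\pi_1^\pet(X_0)$ of B.~Bhatt and P.~Scholze \cite[\S7]{BS15} also sees
infinite covers. These lift to the formal completion $\hX$, but usually not to
$X$. Nevertheless, the vector bundles attached to representations of their
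groups can be algebraized. In characteristic $p$ one obtains $F$-divided
sheaves on $X_K$, and hence a homomorphism out of their Tannaka group
$\pi_1^\Fdiv(X_K)$. This was done by D.~Gieseker \cite{Gi73} for Mumford curves
and by E.~Lavanda \cite{La18} for semi-stable curves. The general case is the
main theorem of M.~Lara, J.-K.~Yu and L.~Zhang \cite[Theorem I]{LYZ}.

\begin{mainthm}[cf.~\ref{cor:groups}]\label{thm:I}
Suppose that $R$ has characteristic $p>0$ and separably closed residue field,
and let $x\in X(R)$. Then $\spe_\et$ lifts to a homomorphism $\spe_\pet$, which
makes the following square of Tannaka groups based at $x$ commute:
\[
\xymatrix{
\pi_1^\Fdiv(X_K)\ar[rr]^{\spe_\pet}\ar[d]&&\pi_1^\pet(X_0)_K\ar[d]\\
\pi_1^\et(X_K)_K\ar[rr]^{\spe_\et}&&\pi_1^\et(X_0)_K.}
\]
\end{mainthm}

The base point in the lower left corner is discussed in \ref{rmk:corner}. As in
\cite{LYZ}, the underlying statement about tensor functors needs neither the
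section nor the hypothesis on the residue field (cf.~\ref{thm:functors}). The
substance of Theorem~\ref{thm:I} is the following descent theorem
\cite[Theorem II and Theorem 1.11]{LYZ}.

\begin{mainthm}[cf.~\ref{thm:descent}]\label{thm:II}
Let $\hX$ be a Noetherian formal scheme, adic over $R$, and let
$q\colon\hY\to\hX$ be a torsor under an arbitrary discrete group $G$. Then $q^*$
is an equivalence from $\Coh(\hX)\otimes_RK$ to the category of coherent sheaves
on $\hY$ with meromorphic descent data.
\end{mainthm}

A meromorphic descent datum on a coherent sheaf $\sF$ is an action of $G$ on
$\sF[1/t]$, and the problem is to find a $G$-invariant coherent lattice in
$\sF[1/t]$. In \cite[Lemma 1.10]{LYZ} this is done by Noetherian induction on
$\hX$. Each step of the induction uses:
\begin{enumerate}[label=(\Alph*)]
\item a reduction of the torsor to a finite subgroup of $G$ along a stratum;
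\item O.~Gabber's theorem on faithfully flat descent up to isogeny for
Noetherian formal schemes \cite[Theorem 1.9]{Og84};
\item an equivariant extension and gluing of lattices, after Gieseker and
Raynaud.
\end{enumerate}
One could instead apply Gabber's theorem to a quasi-compact open subset of
$\hY$ which covers $\hX$. For Theorem~\ref{thm:I} one could also pass to rigid
generic fibers, as in \cite{ALY22}, and use rigid descent \cite{BG98,Ma22}. Both
routes leave the difficulty inside (B) or one of its generalizations.

Our proof uses none of (A), (B), (C). Assume $\sF$ is torsion free, choose a
quasi-compact open $W\subseteq\hY$ whose translates cover $\hY$, and put
\[
\sL=\{\,s\in\sF[1/t]\ :\ s\text{ lies in }g\sF\text{ over }gW,
\text{ for every }g\in G\,\}.
\]
This sheaf is invariant by its definition. Only finitely many translates $gW$
meet $W$, so over $W$ it is cut out of $\sF$ by finitely many conditions modulo
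a fixed power of $t$. It is therefore a coherent lattice. The argument works
over any Noetherian ring which is complete along a principal ideal.

Several ideas are borrowed. Making a descent datum integral by changing the
lattice is the strategy of \cite{Gi73}, of \cite{LYZ}, and of the classical
proofs of (B) \cite{Og84,BG98}. Passing to the largest invariant subobject is an
old device; for comodules see \cite[\S1]{Se68}. Working modulo $t^n$ between two
lattices is part of the Gieseker--Raynaud method. The open set $W$ appears in
\cite{LYZ} in the proof of full faithfulness, and that half of our proof is a
condensed form of theirs. Our contribution is the formula for $\sL$ and the
direct proof that it is coherent on the infinite cover.

Theorem~\ref{thm:II} is proved in \S\ref{s:descent}. In \S\ref{s:sp} we deduce
Theorem~\ref{thm:I} along the lines of \cite[\S\S1.3--1.4]{LYZ}, without assuming
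any result of that paper. The van Kampen formulas of \cite[\S2]{LYZ} (see also
\cite{YZ26}) are independent of these two theorems and are not treated here.

\section*{Notations and Conventions}

\begin{enumerate}
\item Throughout, $R$ is a Noetherian ring which is $t$-adically complete for
an element $t\in R$, and $K=R[1/t]$. Formal schemes $\hZ$ are locally Noetherian
and adic over $\Spf R$, and $Z_n$ is the scheme $(\hZ,\sO_\hZ/t^{n+1})$. For an
$\sO_\hZ$-module $\sF$ we write $\sF[1/t]$ for the sheaf $\sF\otimes_RK$. The
category $\Coh(\hZ)\otimes_RK$ is obtained from $\Coh(\hZ)$ by tensoring the
Hom modules with $K$.

\item The proof of Theorem~\ref{thm:II} rests on the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item Coherent sheaves on $\hZ$ are stable under kernels, cokernels and
extensions, and on an affine open $\Spf A$ they correspond to finite
$A$-modules. A module killed by $t^{n+1}$ is coherent on $\hZ$ if and only if it
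is coherent on $Z_n$. The category $\Coh(\hZ)$ is equivalent to that of
compatible systems of coherent sheaves on the $Z_n$
\cite[\S\S10.10--10.11]{EGA1}.
\item Direct image along an open immersion of Noetherian schemes preserves
quasi-coherence. On a Noetherian scheme, a quasi-coherent subsheaf of a coherent
sheaf is coherent \cite[01LC, 01Y1]{SP}.
\item Coherent sheaves and their morphisms descend along surjective \'etale
maps of locally Noetherian schemes \cite[023T, 05AZ]{SP}.
\end{enumerate}

\item If $K$ is a field and $\Pi$ is a topological group, $\Rep_K^\cts(\Pi)$
consists of the finite dimensional $K$-representations with open kernel. Its
Tannaka group is written $\Pi_K$. The fiber functor is the forgetful one unless
another is specified.

\item For a scheme $Z$ over a ring of characteristic $p$, we write $Z^{(i)}$ for
its base change by the $i$-th power of Frobenius, and
$F_i\colon Z^{(i)}\to Z^{(i+1)}$ for the relative Frobenius. If $Z$ is of finite
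type over a field, $\Fdiv(Z)$ is the category of sequences
$(E_i,\sigma_i)_{i\ge0}$ with $E_i\in\Coh(Z^{(i)})$ and
$\sigma_i\colon F_i^*E_{i+1}\xrightarrow{\sim}E_i$. If $Z$ is connected and $z$
is a rational point, this category is Tannakian with fiber functor
$\ev_z\colon(E_i,\sigma_i)\mapsto z^*E_0$ \cite[Theorem I]{TZ19}. Its Tannaka
group is $\pi_1^\Fdiv(Z,z)$.
\end{enumerate}

\section{Meromorphic descent}\label{s:descent}

\subsection{Lattices and descent data}

\begin{conv}
Let $\hX$ be a Noetherian formal scheme, $G$ a discrete group, and
$q\colon\hY\to\hX$ a $G$-torsor for the \'etale topology. Thus $G$ acts on $\hY$
over $\hX$, each $Y_n\to X_n$ is \'etale and surjective, and the action gives
isomorphisms
\begin{equation}\label{eq:torsor}
\coprod_{g\in G}Y_n\xrightarrow{\ \sim\ }Y_n\times_{X_n}Y_n,
\qquad (g,y)\longmapsto(y,g^{-1}y).
\end{equation}
An \emph{equivariant} $\sO_\hY$-module $\sM$ comes with semilinear maps
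$g\colon\sM(U)\to\sM(gU)$, compatible with restriction and with the group law.
A submodule $\sF\subseteq\sM$ has translates $g\sF$, defined by
$(g\sF)(gU)=g(\sF(U))$. It is \emph{invariant} if $g\sF=\sF$ for all $g$.
\end{conv}

\begin{defn}\label{def:mdd}
Let $\sM$ be an $\sO_\hY[1/t]$-module. A \emph{lattice} in $\sM$ is a coherent
$\sO_\hY$-submodule $\sF$ with $\sF[1/t]=\sM$. The category $\Coh^m(\hY/\hX)$ of
\emph{coherent sheaves with meromorphic descent data} consists of the
equivariant $\sO_\hY[1/t]$-modules which contain a lattice, and of all
equivariant linear maps between them.
\end{defn}

Translates of a lattice are lattices. If $\sF$ is a lattice, $\sF'\subseteq\sM$
is an $\sO_\hY$-submodule of finite type, and $U$ is a quasi-compact open, then
\begin{equation}\label{eq:bound}
t^n\sF'|_U\subseteq\sF|_U\qquad\text{for }n\gg0.
\end{equation}
Indeed, it suffices to clear the denominators of finitely many local generators
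of $\sF'$.

\begin{rmk}
This is the category of \cite[Definition 1.8]{LYZ}. An object there is a
coherent sheaf $\sF$ with a cocycle of meromorphic maps $\sF\to g^*\sF$, where a
meromorphic map $\sF\to\sF'$ is a global section of
$\underline{\Hom}(\sF,\sF')[1/t]$. As $\sF$ is finitely presented, such a section
is the same as a linear map $\sF[1/t]\to\sF'[1/t]$. So the cocycle is an
equivariant structure on $\sF[1/t]$, and the morphisms agree as well. The image
of $\sF$ in $\sF[1/t]$ is a lattice, because the kernels of the powers of $t$
on $\sF$ stabilize over each affine open.
\end{rmk}

\subsection{The invariant lattice}

\begin{lem}\label{lem:W}
There is a quasi-compact open $W\subseteq\hY$ whose translates cover $\hY$, and
the set $S=\{g\in G: W\cap gW\neq\emptyset\}$ is finite.
\end{lem}

\begin{proof}
Since $q$ is open and surjective and $\hX$ is quasi-compact, some finite union
$W$ of affine opens maps onto $\hX$. By \eqref{eq:torsor} the fibers of $q$ are
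$G$-orbits, so the translates of $W$ cover $\hY$. As an open subscheme of $Y_0$,
$W$ is of finite type over $X_0$. Hence $W\times_{X_0}W$ is quasi-compact. By
\eqref{eq:torsor} it is the disjoint union of the $W\cap gW$, so only finitely
many of these are non-empty.
\end{proof}

\begin{lem}\label{lem:lattice}
Every $\sM\in\Coh^m(\hY/\hX)$ contains an invariant lattice.
\end{lem}

\begin{proof}
Take a lattice $\sF\subseteq\sM$, and take $W$ and $S$ as in \ref{lem:W}. Define
an $\sO_\hY$-submodule $\sL\subseteq\sM$ by
\[
\sL(U)=\{\,s\in\sM(U)\ :\ s|_{U\cap gW}\in(g\sF)(U\cap gW)
\text{ for all }g\in G\,\}.
\]
An element $h\in G$ carries the condition indexed by $g$ to the condition
indexed by $hg$, so $\sL$ is invariant. As the translates of $W$ cover $\hY$, it
is enough to show that $\sL$ is a lattice over $W$. We now restrict all sheaves
to $W$, where only the conditions with $g\in S$ remain.

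Since $S$ is finite, \eqref{eq:bound} gives one $n\ge1$ such that
$t^n\sF\subseteq g\sF$ for all $g\in S$. Together with the condition for $g=1$,
this gives
\[
t^n\sF\subseteq\sL\subseteq\sF .
\]
In particular $\sL[1/t]=\sM$. For $g\in S$ let $j_g\colon W\cap gW\to W$ be the
inclusion, and put $\sQ_g=t^{-n}g\sF/g\sF$. Both $\sF/t^n\sF$ and $\sQ_g$ are
coherent sheaves on the Noetherian scheme $(W,\sO_W/t^n)$. By the definition of
$\sL$,
\[
\sL/t^n\sF=\ker\Bigl(\sF/t^n\sF\arr\bigoplus_{g\in S}j_{g*}j_g^*\sQ_g\Bigr),
\]
where the map is induced by the inclusions $\sF\subseteq t^{-n}g\sF$. This
kernel is coherent by (F2). So $\sL$ is an extension of two coherent sheaves,
and it is coherent by (F1).
\end{proof}

\begin{thm}\label{thm:descent}
The functor
\[
\Coh(\hX)\otimes_RK\arr\Coh^m(\hY/\hX),\qquad\sE\longmapsto(q^*\sE)[1/t],
\]
is an equivalence.
\end{thm}

\begin{proof}
By \eqref{eq:torsor}, a descent datum for $Y_n\to X_n$ is an equivariant
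structure. Applying (F3) for every $n$, and then (F1), we see that $q^*$
identifies $\Coh(\hX)$ with the category of equivariant coherent sheaves on
$\hY$. Every invariant lattice is therefore of the form $q^*\sE$, and the
functor is essentially surjective by \ref{lem:lattice}.

Let $\sE,\sE'\in\Coh(\hX)$. Their $t$-power torsion is killed by a single power
of $t$, so to prove full faithfulness we may assume that it vanishes. As $q$ is
flat, $q^*\sE$ and $q^*\sE'$ have no $t$-torsion either, and
\[
\Hom(\sE,\sE')=\Hom_G(q^*\sE,q^*\sE')\subseteq
\Hom_G\bigl((q^*\sE)[1/t],(q^*\sE')[1/t]\bigr).
\]
Let $f$ belong to the right hand side. By \eqref{eq:bound}, some $t^nf$ maps
$q^*\sE$ into $q^*\sE'$ over $W$. By equivariance it does so over every $gW$,
hence everywhere. Thus the inclusion becomes an equality after inverting $t$.
\end{proof}

\begin{rmk}
The descended sheaf is $\sE=(q_*\sL)^G$. For an invariant section, all the
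conditions defining $\sL$ are equivalent to the one for $g=1$. So $\sE(U)$
consists of the invariant sections of $\sM$ on $q^{-1}(U)$ which lie in $\sF$
over $W\cap q^{-1}(U)$.
\end{rmk}

\begin{ex}
It is essential to impose the condition $s\in g\sF$ only over $gW$. Let $\hX$ be
non-empty and without $t$-torsion, and let $G$ be infinite cyclic with generator
$g$, as for the Tate curve. Let $g$ act on $\sM=\sO_\hY[1/t]$ by $t$ times its
natural action, and take $\sF=\sO_\hY$. Then $g^m\sF=t^m\sO_\hY$. The
intersection of these lattices is $0$ and their sum is $\sM$, and neither is a
lattice.
\end{ex}

\section{Specialization}\label{s:sp}

\begin{conv}
From now on $R$ is a complete discrete valuation ring of characteristic $p>0$
with uniformizer $t$. We fix a proper $R$-scheme $X$ with $X_0$ connected, and a
geometric point $\xi$ of $X_0$. The $t$-adic completion of an $R$-scheme $Z$ is
denoted by $\hZ$.
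\end{conv}

\subsection{The sheaf attached to a representation}

\begin{const}\label{const:E}
Let $Z$ be a proper $R$-scheme and let $\hT\to\hZ$ be a $G$-torsor. Consider the
pullback functors
\[
\Coh(Z_K)\longleftarrow\Coh(Z)\otimes_RK\arr\Coh(\hZ)\otimes_RK
\arr\Coh^m(\hT/\hZ).
\]
The first is an equivalence because coherent sheaves extend from $Z_K$ to $Z$
and Hom commutes with inverting $t$. The second is one by Grothendieck's
existence theorem $\Coh(Z)\simeq\Coh(\hZ)$ \cite[5.1.4]{EGA3}. The third is one
by \ref{thm:descent}. We obtain a $K$-linear tensor equivalence
$\Phi_\hT\colon\Coh(Z_K)\to\Coh^m(\hT/\hZ)$.

Let $V$ be a finite dimensional $K$-representation of $G$. The sheaf
$V\otimes_R\sO_\hT$ with the diagonal action lies in $\Coh^m(\hT/\hZ)$, since a
basis of $V$ spans a lattice. We put
\[
E_\hT(V)=\Phi_\hT^{-1}(V\otimes_R\sO_\hT)\in\Coh(Z_K).
\]
This is a $K$-linear tensor functor of $V$. It is exact, because a short exact
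sequence of representations gives a kernel--cokernel pair in
$\Coh^m(\hT/\hZ)$.
\end{const}

\begin{lem}\label{lem:E}
The following isomorphisms exist, and are natural and monoidal in $V$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $a\colon Z'\to Z$ be a map of proper $R$-schemes, $\hT'\to\hZ'$ a
$G'$-torsor, and $b\colon\hT'\to\hT$ a map over $a$ which is equivariant for a
homomorphism $G'\to G$. Then $a_K^*E_\hT(V)\simeq E_{\hT'}(V|_{G'})$, compatibly
with composition of such data.
\item If $G$ is finite and $\hT$ is the completion of a $G$-torsor $T\to Z$,
then $E_\hT(V)$ is isomorphic to the descent of $V\otimes_K\sO_{T_K}$ along
$T_K\to Z_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The three functors in \ref{const:E} are pullbacks, so
$\Phi_{\hT'}\circ a_K^*\simeq b^*\circ\Phi_\hT$ canonically. Moreover
$b^*(V\otimes_R\sO_\hT)=V\otimes_R\sO_{\hT'}$ as $G'$-equivariant sheaves.

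(ii) The descended sheaf $E$ comes with an equivariant isomorphism
$E|_{T_K}\simeq V\otimes_K\sO_{T_K}$. Regard it as an isomorphism in
$\Coh(T)\otimes_RK$, complete, and invert $t$. The result is an equivariant
isomorphism $\Phi_\hT(E)\simeq V\otimes_R\sO_\hT$.
\end{proof}

\subsection{The specialization functor}

\begin{const}\label{const:sp}
Let $V\in\Rep_K^\cts(\pi_1^\pet(X_0,\xi))$, and choose a discrete quotient $G$
through which the action factors. This quotient corresponds to a $G$-torsor
$Y_0\to X_0$ with a marked point over $\xi$ \cite[Lemma 7.4.6]{BS15}. \'Etale
schemes and their morphisms lift uniquely along nilpotent thickenings
\cite[039R]{SP}, so $Y_0$ extends uniquely to a $G$-torsor $\hY\to\hX$.

The Frobenius twists of the $Y_n$ over $R/t^{n+1}$ form $G$-torsors $\hY^{(i)}$
over the completions of the proper $R$-schemes $X^{(i)}$. Put
$E_i=E_{\hY^{(i)}}(V)$. The relative Frobenius $\hY^{(i)}\to\hY^{(i+1)}$ is
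equivariant and lies over $F_i\colon X^{(i)}\to X^{(i+1)}$. So \ref{lem:E}\,(i)
gives isomorphisms $\sigma_i\colon F_i^*E_{i+1}\simeq E_i$ on $X_K^{(i)}$.

If $G'\to G$ is a finer discrete quotient, we apply \ref{lem:E}\,(i) to the map
of marked torsors $\hY'\to\hY$ and to its twists. These maps commute with the
relative Frobenius, so $(E_i,\sigma_i)$ is independent of $G$ up to a transitive
system of isomorphisms. Any finite set of representations factors through a
common $G$. We therefore obtain an exact $K$-linear tensor functor
\[
\spe^K_\pet\colon\Rep_K^\cts(\pi_1^\pet(X_0,\xi))\arr\Fdiv(X_K),
\qquad V\longmapsto(E_i,\sigma_i)_{i\ge0}.
\]
\end{const}

\begin{const}\label{const:et}
Let $G$ be finite, $P\to X_K$ a $G$-torsor, and $V$ a representation of $G$.
Descending $V\otimes_K\sO_{P^{(i)}}$ to $X_K^{(i)}$ for all $i$ gives an object
$D_P(V)\in\Fdiv(X_K)$, whose $\sigma_i$ are induced by the relative Frobenius
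maps of $P$.

Restriction to $X_0$ is an equivalence on finite \'etale covers of $X$
\cite[0A48]{SP}. So a finite quotient $G$ of $\pi_1^\et(X_0,\xi)$ gives a marked
$G$-torsor $Y\to X$. The classical specialization functor is
\[
\spe^K_\et\colon\Rep_K^\cts(\pi_1^\et(X_0,\xi))\arr\Fdiv(X_K),
\qquad V\longmapsto D_{Y_K}(V).
\]
\end{const}

\begin{thm}\label{thm:functors}
The restriction of $\spe^K_\pet$ to $\Rep_K^\cts(\pi_1^\et(X_0,\xi))$ is
isomorphic to $\spe^K_\et$ as a tensor functor.
\end{thm}

\begin{proof}
On this subcategory we may take $G$ finite in \ref{const:sp}. By uniqueness of
lifts, $\hY$ is then the completion of the torsor $Y$ of \ref{const:et}. Apply
\ref{lem:E}\,(ii) to each $Y^{(i)}\to X^{(i)}$. The resulting isomorphisms
respect the $\sigma_i$, which on both sides are induced by
$Y^{(i)}\to Y^{(i+1)}$. In the same way they respect a change of $G$.
\end{proof}

\subsection{The map of fundamental groups}

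\begin{conv}\label{conv:base}
Assume in addition that $X_K$ is connected, that the residue field of $R$ is
separably closed, and that $\xi$ lies on a section $x\in X(R)$. Let $\eta$ be a
geometric point over $x_K$, and put $\Gamma=\pi_1^\et(X_K,\eta)$. Finite \'etale
covers of $\Spec R$ are split, so $x$ determines a path from $\eta$ to $\xi$.
This path fixes Grothendieck's map
$\spe_\et\colon\Gamma\to\pi_1^\et(X_0,\xi)$.

Applying $D_P$ to the torsors $P$ given by the finite quotients of $\Gamma$, we
get a tensor functor $D\colon\Rep_K^\cts(\Gamma)\to\Fdiv(X_K)$. We write
$\pi_1^\et(X_K,x)_K$ for the Tannaka group of $\Rep_K^\cts(\Gamma)$ based at
$x$, that is, for the fiber functor $\ev_{x_K}\circ D$.

Let $\bar\Gamma$ be the quotient of $\Gamma$ by the closed normal subgroup
generated by the image of $x_{K*}\colon\Gal(K^{\rm sep}/K)\to\Gamma$. A finite
quotient of $\Gamma$ factors through $\bar\Gamma$ exactly when the marked point
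of its torsor is $K$-rational. Pulling back to that point identifies
$\ev_{x_K}\circ D$ with the forgetful functor on $\Rep_K^\cts(\bar\Gamma)$. This
gives a homomorphism $\pi_1^\et(X_K,x)_K\to\bar\Gamma_K$. Since $\Spec R$ is
simply connected, $\spe_\et$ factors through $\bar\Gamma$.
\end{conv}

\begin{cor}\label{cor:groups}
The functor $\spe^K_\pet$ induces a homomorphism $\spe_\pet$ of affine $K$-group
schemes, and the following diagram commutes:
\[
\xymatrix{
\pi_1^\Fdiv(X_K,x_K)\ar[rr]^{\spe_\pet}\ar[d]&&\pi_1^\pet(X_0,\xi)_K\ar[d]\\
\pi_1^\et(X_K,x)_K\ar[r]&\bar\Gamma_K\ar[r]^-{\spe_\et}&\pi_1^\et(X_0,\xi)_K.}
\]
\end{cor}

\begin{proof}
Let $V$, $G$ and $\hY$ be as in \ref{const:sp}. The residue field is separably
closed and $\hY\to\hX$ is \'etale, so the marked point of $Y_0$ extends uniquely
to a lift $y\colon\Spf R\to\hY$ of $x$. Apply \ref{lem:E}\,(i) with $a=x$,
$G'=1$ and $b=y$. We get
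\[
x_K^*E_\hY(V)\simeq E_{\Spf R}(V)=V .
\]
This is natural and monoidal in $V$. It is independent of $G$, because maps of
marked torsors preserve $y$. Thus $\ev_{x_K}\circ\spe^K_\pet$ is identified with
the forgetful functor, and Tannaka duality gives $\spe_\pet$.

Now let $G$ be a finite quotient of $\pi_1^\et(X_0,\xi)$, with torsor $Y\to X$.
Then $y\in Y(R)$. By the definition of $\spe_\et$, the composite $\Gamma\to G$
classifies the marked torsor $(Y_K,y_K)$. Hence
$D\circ\spe_\et^*\simeq\spe^K_\et$, and by \ref{thm:functors} this is the
restriction of $\spe^K_\pet$. These isomorphisms respect the identifications of
the fiber at $x_K$ with $V$, since both here and in \ref{conv:base} the
identification is pullback along $y$. Passing to Tannaka groups gives the
diagram.
\end{proof}

\begin{rmk}\label{rmk:corner}
The fiber functor $\ev_{x_K}\circ D$ sends $V$ to
$(V\otimes_KK^{\rm sep})^{\Gal(K^{\rm sep}/K)}$. So the lower left corner of
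Theorem~\ref{thm:I} is the inner form of the pro-constant group $\Gamma_K$
determined by $x$. The introduction of \cite{LYZ} suppresses base points. The
precise statement there \cite[Proposition 1.17 and Corollary 1.18]{LYZ} has in
this corner the quotient $\bar\Gamma$, which is denoted by $\pi^G$. The diagram
of \ref{cor:groups} contains both versions.
\end{rmk}

\end{document}
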